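\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ind}{ind}

\title[Domination for bi-Lyapunov stable classes]{A short proof of domination for generic bi-Lyapunov stable homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Potrie proved that a bi-Lyapunov stable homoclinic class of a $C^1$-generic diffeomorphism has a dominated splitting whose index is that of one of its periodic points. We give a short proof using only classical hyperbolic theory, linear algebra and Baire's theorem. The isotopic Franks lemma and the construction of paths of cocycles are replaced by one bump function perturbation with well chosen radii. The same perturbation gives Potrie's two theorems on classes that are Lyapunov stable only for forward iterates.
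\end{abstract}

\maketitle

\section{Introduction}

When a homoclinic class has no dominated splitting, a $C^1$-small perturbation turns one of its periodic orbits into a sink or a source \cite{BDP}. This alone does not contradict Lyapunov stability, because the perturbation may cut the orbit off from the class. One has to change the index of the orbit and also keep a heteroclinic orbit leading to it.

We show that the usual proof of Franks' lemma already does both, provided that the periodic orbit and the radii of the perturbation are chosen properly. This gives elementary proofs of the three principal theorems of \cite{P}.

\subsection{Context of the problem}

Abdenur, Bonatti and D\'iaz \cite{ABD} asked whether generic bi-Lyapunov stable homoclinic classes carry a dominated splitting, and Potrie \cite{P} showed that they do. His proof rests on two substantial results. Gourmelon's version of Franks' lemma \cite{G} preserves strong stable manifolds when the derivative is deformed along a suitable path of cocycles, and a theorem of Bochi and Bonatti \cite{BoBo} supplies the path. The proof also uses generic properties that come from the connecting lemma.

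Buzzi, Crovisier and Fisher \cite[Theorem 3.3]{BCF} gave a short proof of a form of Gourmelon's lemma that keeps one homoclinic relation. It still requires a path of cocycles. In related work, Shilin \cite{S} makes Milnor attractors unstable by sending an unstable manifold into the basin of a sink. He does so by unfolding sectionally dissipative tangencies and, building on \cite{BDP}, he also treats diffeomorphisms having a class with no dominated splitting.

Our proof of Theorem \ref{main} uses no path of cocycles and no closing or connecting lemma. It does not quote the dichotomies of \cite{BDP,BGV} either: every perturbation it needs is constructed below.

\subsection{Definitions and statement of results}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d$. A property is \emph{generic} if it holds on a residual subset of $\Diff^1(M)$.

Let $q$ be a hyperbolic periodic point of $f$. We write $\pi(q)$ for its period, $\cO(q)$ for its orbit, and $\ind q$ for its \emph{index}, the dimension of its stable space $E^s(q)$. The manifolds $W^s(q)$ and $W^u(q)$ are those of the whole orbit. The \emph{homoclinic class} $H(q)$ is the closure of their transverse intersections. We say that $q$ is \emph{connected to} a hyperbolic periodic orbit $\cO$ if $W^u(q)$ and $W^s(\cO)$ meet at a point where their tangent spaces span the tangent space of $M$. This condition is $C^1$-open. Two orbits are \emph{homoclinically related} if each is connected to the other.

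Let $C$ be a $Df$-invariant subbundle over a compact invariant set. A splitting $C=S\oplus U$ into nonzero invariant subbundles is \emph{dominated} if, for some $\ell\geq1$,
\begin{equation}\label{dom}
|Df^\ell s|\leq \tfrac12|Df^\ell u|\quad\text{for all $x$ and all unit $s\in S(x)$, $u\in U(x)$.}
\end{equation}
Its \emph{index} is $\dim S$. A dominated splitting of the set is one of the full tangent bundle over it.

A class $H$ is \emph{Lyapunov stable} if each neighborhood of $H$ contains all forward iterates of some smaller neighborhood. It is \emph{bi-Lyapunov stable} if this holds for both $f$ and $f^{-1}$. A Lyapunov stable class contains the unstable manifolds of its periodic points. As it is closed and invariant, we get:
\begin{itemize}
\item[(L)] \emph{If a periodic point of a Lyapunov stable class $H$ is connected to $\cO$, then $\cO\subset H$.}
\end{itemize}
Note also that if $H(q)$ contains a sink, then the basin meets $W^s(q)$, so $H(q)$ is the orbit of that sink.

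The following are Theorems 1.1, 1.2 and 1.3 of \cite{P}.

\begin{teo}\label{main}
Let $H$ be a bi-Lyapunov stable homoclinic class of a generic diffeomorphism. Then $H$ has a dominated splitting, which can be chosen so that its index is the index of a periodic point of $H$.
\end{teo}

\begin{teo}\label{dissip}
Let $H$ be a Lyapunov stable homoclinic class of a generic diffeomorphism $f$, other than a sink. If $|\det Df^{\pi(p)}(p)|\leq1$ for some periodic point $p\in H$, then $H$ has a dominated splitting.
\end{teo}

\begin{teo}\label{codim}
Let $H$ be a Lyapunov stable homoclinic class of a generic diffeomorphism $f$, other than a sink. If $T_HM=E\oplus F$ is dominated and $\dim F=1$, then $F$ is uniformly expanded: $\|Df^{-n}|F\|<1/2$ on $H$ for some $n\geq1$.
\end{teo}

The last two statements fail for sinks, whose exclusion is implicit in \cite{P}.

\subsection{Idea of the proof}

The strategy is Potrie's: raise the index of a periodic orbit while keeping a connection to it, and apply (L). What is new is the way the connection is kept.

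Let $z$ be a point of a heteroclinic orbit, very close to the periodic orbit to which it converges. Around each point of the periodic orbit take the largest ball that misses the strict past of $z$, and perform Franks' perturbation in these balls. The past of $z$ does not change. Its future follows the new linear maps for as long as it stays well inside the balls, and one inequality, \eqref{key} below, ensures that it stays there forever.

Suppose that the derivative along a periodic orbit of the class can be perturbed into a contraction. The inequality may fail for this orbit. It does hold for an orbit that turns many times around the first one and then makes one homoclinic excursion.

The contraction is found by minimizing a sum of Lyapunov exponents. The conclusion of Proposition \ref{contract} is a weak form of a result of Bonatti, D\'iaz and Pujals \cite{BDP}, and its ingredients are known. Homoclinic transitions come from \cite{BDP}, the exchange of directions from Ma\~n\'e \cite{M}, and the exterior power estimate from Bochi and Viana \cite{BV}; see also Bochi and Morris \cite{BM}.

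\subsection{Organization of the paper}

Section \ref{s.keep} contains the perturbation lemma and the Baire argument. Theorems \ref{main} and \ref{dissip} are proved in Section \ref{s.dom}, and Theorem \ref{codim} in Section \ref{s.codim}. The standard results we quote, (A1)--(A3) and (G1)--(G3), are stated in Appendix A. Theorem \ref{main} needs only (A1) and (A2).

\section{Keeping a heteroclinic connection}\label{s.keep}

Let $x_i=f^i(x_0)$ be an orbit of period $N$. Given linear maps $B_i\colon T_{x_i}M\to T_{x_{i+1}}M$, indexed modulo $N$, we write $B^i=B_{i-1}\cdots B_0$ and $B^0=\mathrm{Id}$.

\begin{lema}\label{keep}
For every $f\in\Diff^1(M)$ and every neighborhood $\U$ of $f$ there is $\eps>0$ with the following property. Let $q$ be connected to a hyperbolic orbit $\cO=\{x_0,\dots,x_{N-1}\}$ of period $N$, with $q\notin\cO$. Let $\|B_i-Df(x_i)\|<\eps$ for all $i$. Assume that $B^N$ is hyperbolic, that its stable space $G$ contains $E^s(x_0)$, and that
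\begin{equation}\label{key}
\|B^i|G\|\cdot\|Df^{N-i}|E^s(x_i)\|\leq \tfrac13\qquad\text{for }0\leq i\leq N.
\end{equation}
Then there is $g\in\U$, equal to $f$ on $\cO$ and near $\cO(q)$, such that $Dg(x_i)=B_i$ for all $i$ and $q$ is connected to $\cO$ for $g$.
\end{lema}

\begin{proof}
We work in exponential charts at the points $x_i$ and put $A_i=Df(x_i)$. Fix a smooth $\varphi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$, with $|\varphi'|\leq5$.

Replace $f(w)$ by $f(w)+\varphi(|w|/r)(A_iw-f(w))$ near each $x_i$. This change tends to $0$ in the $C^1$ topology as $r\to0$, and it preserves the hypotheses for small $r$. So we may assume that $f=A_i$ on pairwise disjoint balls $V_i$ centered at the $x_i$.

Let $(z_t)_{t\in\mathbb Z}$ be an orbit of transverse intersection of $W^u(q)$ and $W^s(\cO)$, indexed so that $z_t\in V_t\cap E^s(x_t)$ for all $t\geq0$. Let $J$ be a large multiple of $N$, and set
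\[
r_i=\min\{|z_t| : 0\leq t<J,\ t\equiv i \bmod N\},\qquad 0\leq i<N.
\]
These radii tend to $0$ as $J\to\infty$, and the compact set $\cO(q)\cup\{z_t:t<0\}$ is disjoint from $\cO$. Hence, for large $J$, the open ball $D_i$ of radius $r_i$ at $x_i$ lies in $V_i$ and misses
\[
Y=\cO(q)\cup\{z_t:t<J\}.
\]
Let $g=f$ outside these balls and
\[
g(w)=A_iw+\varphi(|w|/r_i)(B_i-A_i)w\qquad\text{for }w\in D_i.
\]
We have $\|Dg-A_i\|\leq6\eps$ on $D_i$, whatever the radii. So, as in Franks' lemma \cite{F}, $g$ is a diffeomorphism in $\U$ for large $J$, if $\eps$ is small in terms of $f$ and $\U$ only.

Since $g=f$ on a neighborhood of $Y$, a small disc of $W^u(q,f)$ around $z_J$ also lies in $W^u(q,g)$.

The cases $i=0$ and $i=N$ of \eqref{key} give $\|Df^N|E^s(x_0)\|\leq1/3$ and $\|B^N|G\|\leq1/3$. For $0\leq i<N$, the minimum defining $r_i$ is attained at a time $t$ with $J-t=N-i+jN$ for some $j\geq0$. Therefore
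\[
|z_J|\leq\|Df^{N-i}|E^s(x_i)\|\,r_i .
\]
If $w\in G$ and $|w|<\frac32|z_J|$, then \eqref{key} yields
\[
|B^{i+jN}w|\leq 3^{-j}\,\|B^i|G\|\,|w|<3^{-j}\,r_i/2
\qquad(0\leq i<N,\ j\geq0).
\]
Since $g=B_i$ on the ball of radius $r_i/2$, it follows that $g^t(w)=B^tw$ for all $t\geq0$, and this orbit converges to $\cO$. Thus $W^s(\cO,g)$ contains a neighborhood of $z_J$ in $G$. As $G\supset E^s(x_0)=T_{z_J}W^s(\cO,f)$, the intersection at $z_J$ is still transverse.
\end{proof}

The next lemma defines the only residual set needed for Theorem \ref{main}.

\begin{lema}\label{baire}
There is a residual set $\Res\subset\Diff^1(M)$, invariant under $f\mapsto f^{-1}$, with the following property. Let $f\in\Res$, let $q$ be a hyperbolic periodic point, and let $0\leq\beta\leq d$. Suppose that, for diffeomorphisms $g$ arbitrarily close to $f$, the continuation of $q$ is connected to an orbit of index $\beta$. Then, for $f$ itself, $q$ is connected to an orbit of index $\beta$.
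\end{lema}

\begin{proof}
For $V$ in a countable basis of $M$ and $N\geq1$, let $\mathcal V(V,N,\beta)$ be the set of $g$ such that $g^N$ has exactly one fixed point in $\overline V$, and this point lies in $V$, is hyperbolic, and is connected to an orbit of index $\beta$. These countably many sets are open, so their boundaries are nowhere dense. Let $\Res$ consist of the $f$ such that neither $f$ nor $f^{-1}$ lies in any of the boundaries.

Given $f$ and $q$ as in the statement, take $N=\pi(q)$ and $V\ni q$ such that $q$ is the only fixed point of $f^N$ in $\overline V$. Then $f$ lies in the closure of $\mathcal V(V,N,\beta)$, hence in $\mathcal V(V,N,\beta)$.
\end{proof}

\section{Existence of a dominated splitting}\label{s.dom}

\subsection{Perturbations of cocycles along homoclinic loops}

In this subsection $f$ is any diffeomorphism and $H=H(q)$ is a homoclinic class different from $\cO(q)$. We fix a continuous invariant subbundle $C$ over $H$, of dimension $n$, \emph{which has no dominated splitting}. Let $K\geq1$ bound $\|Df^{\pm1}\|$, and fix $0<\eps<1/(2K)$.

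A \emph{word} along $x,\dots,f^m(x)\in H$ is a sequence of linear maps $B_i\colon C(f^ix)\to C(f^{i+1}x)$, $0\leq i<m$, with $\|B_i-Df|C(f^ix)\|<\eps$. Note that $\|B_i^{\pm1}\|\leq2K$. A \emph{periodic word} $(p,B)$ is a word along one period of a point $p$ homoclinically related to $q$. We extend it periodically to all $i\in\mathbb Z$, and call $P=B_{\pi(p)-1}\cdots B_0$ its \emph{return map}.

Fix a periodic word $(p,B)$, put $\pi=\pi(p)$, and choose orthonormal bases of $C$ along $\cO(p)$. Let $z\notin\cO(p)$ be a transverse homoclinic point of $\cO(p)$; such points are dense in $H$. Only finitely many points of $\Lambda=\cO(p)\cup\{f^i(z):i\in\mathbb Z\}$ lie outside a given neighborhood of $\cO(p)$. So the bases extend to a continuous orthonormal frame of $C$ on a neighborhood of $\Lambda$ in $H$. We use it to regard all maps as matrices, and write $A(x)$ for the matrix of $Df|C(x)$.

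A \emph{transition} is a segment $y,\dots,y'=f^m(y)$ of the orbit of such a point $z$, with $z$ in its interior, satisfying two conditions:
\begin{itemize}
\item the backward orbit of $y$ and the forward orbit of $y'$ are asymptotic to those of the point $p$;
\item $\sup_{i<0}\|B_i-A(f^iy)\|<\eps$ and $\sup_{i\geq0}\|B_i-A(f^iy')\|<\eps$.
\end{itemize}
By continuity of $A$, there are transitions extending arbitrarily far on both sides of any given $z$.

\begin{lema}\label{loop}
Let $T_0,\dots,T_{m-1}$ be a word along a transition, with product $T$. For all large $k$ there is a periodic word $(p_k,B^{(k)})$ of period $2k\pi+m$ whose matrices are
\[
B_0,\dots,B_{2k\pi-1},\ T_0,\dots,T_{m-1}.
\]
Its return map is $TP^{2k}$, and all the $p_k$ lie in one compact hyperbolic set.
\end{lema}

\begin{proof}
The periodic pseudo-orbit
\[
y',\dots,f^{k\pi-1}(y'),\ f^{-k\pi}(y),\dots,f^{m-1}(y)
\]
lies in the hyperbolic set $\Lambda$, and its only jump tends to $0$ as $k\to\infty$. By (A1) it is shadowed, at a distance tending to $0$, by the orbit of a periodic point $p_k$ in a fixed hyperbolic set containing $\Lambda$. This orbit passes close to $p$, so it is homoclinically related to $p$ and lies in $H$. Its least period is $2k\pi+m$, because the pseudo-orbit visits the isolated point $z$ of $\Lambda$ once per period. The listed matrices form a word along it, by continuity of $A$ and the strict inequalities above.
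\end{proof}

The next lemma is the only place where the absence of domination is used.

\begin{lema}\label{exchange}
Let $\R^n=S\oplus U$, with $S$ and $U$ nonzero. There is a word along some transition whose product $T$ satisfies $TU\cap S\neq\{0\}$.
\end{lema}

\begin{proof}
Suppose not. Take any transition, and for $0\leq t\leq m$ put
\[
A_t=A(f^ty),\qquad U_t=A_{t-1}\cdots A_0U,\qquad S_t=(A_{m-1}\cdots A_t)^{-1}S .
\]
Call a sequence of nonzero vectors $w_t,\dots,w_{t'}$ a \emph{chain} if each error $w_{i+1}-A_iw_i$ has norm less than $\eps|w_i|$. A rank one correction of $A_i$, of norm less than $\eps$, then sends $w_i$ to $w_{i+1}$. Hence no chain goes from $U_t$ to $S_{t'}$.

Let $t\geq1$, $u\in U_t$ and $s\in S_t$. Then $|u+s|\geq(\eps/K)|u|$, since otherwise $A_{t-1}^{-1}u,\,-s$ would be a chain. With $R=1+K/\eps$, this gives
\begin{equation}\label{angle}
|s|\leq R\,|u+s|.
\end{equation}

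Put $\delta=\eps/(2KR)$ and $b_i=\delta(1+\delta)^{i-1}$, and fix $\ell\geq2$ with $b_{\ell-1}\geq1/\delta$. Let $0\leq t\leq m-\ell$, let $u_0\in U_t$ and $s_0\in S_t$ be unit vectors, and let $u_i,s_i$ be their images after $i$ steps. We claim that
\begin{equation}\label{half}
|s_\ell|\leq\tfrac12|u_\ell|.
\end{equation}
If not, consider the vectors
\[
w_0=u_0,\qquad w_i=u_i+b_is_i\quad(0<i<\ell),\qquad w_\ell=b_{\ell-1}s_\ell .
\]
By \eqref{angle}, $b_i|s_i|\leq R|w_i|$ for $0<i<\ell$, so none of them vanishes. The first error has norm $\delta|s_1|<\eps$. For $0<i<\ell-1$, the error has norm $\delta b_i|s_{i+1}|\leq\delta KR|w_i|<\eps|w_i|$. The last error has norm
\[
|u_\ell|<2K|s_{\ell-1}|\leq 2KR\,|w_{\ell-1}|/b_{\ell-1}\leq\eps|w_{\ell-1}|.
\]
So these vectors form a chain from $U_t$ to $S_{t+\ell}$. This is impossible, and \eqref{half} follows.

The integer $\ell$ does not depend on the transition. Given $x\in H$, take homoclinic points $z\to x$ and transitions extending farther and farther on both sides of $z$. Along a subsequence, the two subspaces at $z$ converge to subspaces $S(x),U(x)$ of $C(x)$, of dimensions $\dim S$ and $\dim U$. By \eqref{half}, they are complementary and all their forward and backward iterates satisfy \eqref{dom}.

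There is only one such pair at $x$. Indeed, let $(S',U')$ be another, with $S'\neq S(x)$. A vector of $S'\setminus S(x)$ has a nonzero component in $U(x)$, so $\|Df^{j\ell}|S'\|/\|Df^{j\ell}|S(x)\|\to\infty$. By symmetry the inverse ratio also tends to infinity, which is absurd. Backward iteration gives $U'=U(x)$ in the same way. Uniqueness makes $S(x)\oplus U(x)$ invariant and continuous. It is then a dominated splitting of $C$, a contradiction.
\end{proof}

\begin{prop}\label{contract}
If $|\det Df^{\pi(q)}|C(q)|\leq1$, then some periodic word has a return map of spectral radius less than $1$.
\end{prop}

\begin{proof}
Write $\rho$ for the spectral radius. For a periodic word of period $\pi$, let $e^{\pi\chi_1}\geq\dots\geq e^{\pi\chi_n}$ be the moduli of the eigenvalues of its return map $P$, and put
\[
L_i=\chi_1+\dots+\chi_i=\tfrac1\pi\log\rho(\wedge^iP),\qquad \Phi=L_1+\dots+L_n .
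\]
Since $|\chi_i|\leq\log 2K$, the function $\Phi$ is bounded.

Choose $\eta>0$ so small that $e^{-2\eta}Df|C$ is a word along $\cO(q)$. This word shows that the set $\mathcal P$ of periodic words with $L_n<-n\eta$ is nonempty. Take $(p,B)\in\mathcal P$ with
\[
\Phi(p,B)<\inf_{\mathcal P}\Phi+\eta/(2n).
\]
We claim that it has $\chi_1<0$.

Otherwise $\chi_1\geq0$ and $\chi_n<-\eta$, so $\gamma=\chi_j-\chi_{j+1}>\eta/n$ for some $j<n$. Let $U$ and $S$ be the invariant spaces of $P$ for its $j$ largest and $n-j$ smallest eigenvalues. Take $T$ from Lemma \ref{exchange} and $(p_k,B^{(k)})$ from Lemma \ref{loop}. The return map $TP^{2k}$ is conjugate to $P^kTP^k$, so Gelfand's formula gives
\[
\limsup_{k\to\infty}L_i(p_k,B^{(k)})\leq L_i(p,B)\qquad\text{for every }i.
\]

For $i=j$ there is a better bound. Write $\wedge^j\R^n=\wedge^jU\oplus Z$, where $Z=S\wedge(\wedge^{j-1}\R^n)$. Both summands are invariant under $\wedge^jP$, whose spectral radius on $Z$ is $e^{\pi(L_j-\gamma)}$. As $TU$ contains a nonzero vector of $S$, the map $\wedge^jT$ sends the line $\wedge^jU$ into $Z$. So, starting in either summand, one of the two factors $\wedge^jP^k$ acts on a vector of $Z$. Thus
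\[
\|\wedge^j(P^kTP^k)\|\leq c\,\|\wedge^jP^k\|\cdot\|\wedge^jP^k|Z\|
\]
with $c$ independent of $k$, and
\[
\limsup_{k\to\infty}L_j(p_k,B^{(k)})\leq L_j(p,B)-\gamma/2 .
\]
For large $k$, the word $(p_k,B^{(k)})$ therefore belongs to $\mathcal P$ and has $\Phi<\inf_{\mathcal P}\Phi$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{dissip}}

Both follow from a statement in which Lyapunov stability plays no role.

\begin{prop}\label{raise}
Let $f\in\Res$ and $H=H(q)$. Write $T_HM=E\oplus C\oplus F$, where $C$ is a bundle of the finest dominated splitting, and $E$ and $F$ are the sums, possibly zero, of the bundles before and after it. Assume that
\[
\dim E<\ind q<\dim(E\oplus C)\qquad\text{and}\qquad|\det Df^{\pi(q)}|C(q)|\leq1 .
\]
Then $q$ is connected to a periodic orbit of index $\dim(E\oplus C)$.
\end{prop}

\begin{proof}
The space $C(q)$ has both stable and unstable directions, while $C$ has no dominated splitting. Hence $H\neq\cO(q)$. By domination, at every point homoclinically related to $q$ we have $E\subset E^s\subset E\oplus C$, and $F$ lies in the unstable space.

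Fix a neighborhood $\U$ of $f$. We extend any word to the whole tangent space by using $Df$ on $E\oplus F$. The angles between the bundles are bounded below. So, if the $\eps$ in the definition of words is small enough, the extended maps are as close to $Df$ as Lemma \ref{keep} requires.

Take $(p,B)$ from Proposition \ref{contract}, and apply Lemma \ref{loop} to any word along any transition. We obtain periodic words $(p_k,B^{(k)})$ of periods $N_k\to\infty$. The orbits of the $p_k$ lie in one hyperbolic set, $\rho(P)<1$, and the transition is fixed. So there are $c>0$ and $\lambda<1$, independent of $k$, such that for $0\leq i\leq N_k$,
\[
\|Df^i|E^s(x)\|\leq c\lambda^i\quad(x\in\cO(p_k)),\qquad
\|B^{(k)}_{i-1}\cdots B^{(k)}_0\|\leq c\lambda^i .
\]
Let $\widehat B$ be the extension of $B^{(k)}$ and $G=(E\oplus C)(p_k)$. Since $E\subset E^s$, we get $\|\widehat B^i|G\|\leq c'\lambda^i$, with $c'$ independent of $k$. For large $k$ the map $\widehat B^{N_k}$ is thus hyperbolic, with stable space $G\supset E^s(p_k)$, and
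\[
\|\widehat B^i|G\|\cdot\|Df^{N_k-i}|E^s(f^ip_k)\|\leq cc'\lambda^{N_k}\leq\tfrac13 .
\]
Moreover, $q$ is connected to $\cO(p_k)$, and $q\notin\cO(p_k)$ for large $k$. Lemma \ref{keep} gives $g\in\U$ for which $q$ is connected to an orbit of index $\dim G$. As $\U$ was arbitrary, Lemma \ref{baire} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\Res$ and let $H=H(q)$ be bi-Lyapunov stable. It contains $W^s(q)$ and $W^u(q)$, so it is not a sink or a source, and $q$ is a saddle. If $H$ has a dominated splitting of index $\ind q$, we are done.

Otherwise, some bundle $C$ of the finest dominated splitting satisfies $\dim E<\ind q<\dim(E\oplus C)$, in the notation of Proposition \ref{raise}. The hypotheses and the conclusion of the theorem are unchanged if $f$ is replaced by $f^{-1}$, so we may assume $|\det Df^{\pi(q)}|C(q)|\leq1$. By Proposition \ref{raise} and (L), the class $H$ contains a periodic orbit of index $\dim(E\oplus C)$. This orbit is not a sink, so $F\neq0$. Then $(E\oplus C)\oplus F$ is a dominated splitting with the same index as this orbit.
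\end{proof}

\begin{proof}[Proof of Theorem \ref{dissip}]
Let $f\in\Res$ satisfy (G1) and (G2). Then $p$ is hyperbolic and $H=H(p)$. The point $p$ is not a sink, and the determinant bound prevents it from being a source. If $H$ had no dominated splitting, Proposition \ref{raise} with $C=T_HM$ would connect $p$ to a sink. By (L) this sink would lie in $H$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{codim}}\label{s.codim}

As in \cite{PotS,P}, we intersect unstable curves of the class with stable discs of uniform size. Liao's selecting lemma and the study of center unstable curves at nonperiodic points, both used there, will not be needed.

Let $f\in\Res$ satisfy (G1) and (G3). Since $H$ contains no sink, domination implies that the eigenvalue along $F$ of every periodic point of $H$ has modulus greater than $1$.

\begin{lema}\label{curve}
For each periodic point $p\in H$, the strong unstable curve of $p$ tangent to $F(p)$ lies in $H$ and is everywhere tangent to $F$. Both of its branches have infinite length.
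\end{lema}

\begin{proof}
The curve lies in $W^u(p)\subset H$. Under backward iteration its tangent lines approach $F$ along $\cO(p)$, whereas by domination any line other than $F$ approaches $E$. So the curve is tangent to $F$.

Each branch is preserved by $h=f^{2\pi(p)}$, which moves its points away from $p$. A branch of finite length would end at a point $y\in H$ fixed by $h$. The forward iterates of a compact arc of the open branch would converge to $y$, with lengths tending to $0$. This is impossible, since $\|Dh|F\|>1$ on a neighborhood of $y$ in $H$.
\end{proof}

Suppose that $F$ is not uniformly expanded. Then there are arbitrarily long orbit segments in $H$ along which $F$ is expanded by a factor at most $2$. A limit of their empirical measures has an ergodic component $\mu$ with
\[
\chi=\int\log\|Df|F\|\,d\mu\leq0 .
\]
Take periodic orbits $\cO_k$ approximating $\mu$ as in (G3). After discarding finitely many, (A2) extends the dominated splitting to the compact set $H\cup\bigcup_k\cO_k$. Let $\ell$ be as in \eqref{dom} on this set. The exponents $\chi_k$ of $\cO_k$ along $F$ converge to $\chi$.

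\smallskip
\noindent\emph{Step 1: the orbits $\cO_k$ lie in $H$.}
The Birkhoff sums of $\log\|Df|F\|-\chi_k$ along $\cO_k$ are periodic. Starting where they are maximal, we find $x_k\in\cO_k$ with $\|Df^t|F(x_k)\|\leq e^{t\chi_k}$ for all $t\geq0$. As $\dim F=1$, for large $k$ this gives
\[
\prod_{i=0}^{t-1}\|Df^\ell|E(f^{i\ell}x_k)\|\leq2^{-t}\|Df^{t\ell}|F(x_k)\|\leq(2/3)^t\qquad(t\geq0).
\]
Let $D_x$ be the plaques of (A3), and $D_x(r)$ the disc of radius $r$ around $x$ in $D_x$. By uniform continuity there is $r>0$ such that, for every $x$, the map $f^\ell$ sends $D_x(r)$ into $D_{f^\ell x}$ with derivative of norm at most $\frac54\|Df^\ell|E(x)\|$. By induction, $f^{t\ell}(D_{x_k}(r))$ has radius at most $(5/6)^tr$. Hence $D_{x_k}(r)\subset W^s(\cO_k)$.

Pass to a subsequence such that $x_k\to x\in H$, and take a small chart at $x$ in which $E(x)$ is horizontal and $F(x)$ is vertical. The discs $D_{x_k}(r)$ contain almost horizontal graphs of a fixed size, passing closer and closer to $x$. Fix a periodic point $p\in H$ close enough to $x$. By Lemma \ref{curve}, $W^u(p)$ contains an almost vertical arc through $p$ that crosses the chart. For all large $k$ this arc meets $D_{x_k}(r)$ transversally. So $p$ is connected to $\cO_k$, and $\cO_k\subset H$ by (L).

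It follows that $\chi_k>0$ and $E^s=E$ on $\cO_k$. Since $\chi\leq0$, we get $\chi_k\to0$. By (G1) there are only finitely many orbits of each period, so the periods $N_k$ of the $\cO_k$ tend to infinity.

\smallskip
\noindent\emph{Step 2: connecting $p$ to a sink.}
By domination there are $c>0$ and $\lambda<1$ such that, for $y\in H$ and $t\geq0$,
\[
\|Df^t|E(y)\|\leq c\lambda^t\|Df^t|F(y)\|,\qquad\|Df^t(y)\|\leq c\,\|Df^t|F(y)\| .
\]
Given a neighborhood $\U$ of $f$, take $\eps$ from Lemma \ref{keep}. Choose $\delta>0$ with $e^{-\delta}\geq\lambda$ and $(1-e^{-\delta})\|Df\|<\eps$, and put $B_i=e^{-\delta}Df(f^ix_k)$. For $0\leq i\leq N_k$,
\[
\|B^i\|\cdot\|Df^{N_k-i}|E(f^ix_k)\|\leq c^2e^{-\delta i}\lambda^{N_k-i}e^{\chi_kN_k}\leq c^2e^{(\chi_k-\delta)N_k}.
\]
For large $k$ this is at most $1/3$, and $p\notin\cO_k$. In particular $B^{N_k}$ is a contraction, and Lemma \ref{keep} applies with $G=T_{x_k}M$. So $p$ is connected to a sink for some $g\in\U$. By Lemma \ref{baire} the same holds for $f$, and by (L) this sink lies in $H$. This contradiction proves Theorem \ref{codim}. \qed

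\section*{Appendix A. Some standard and generic properties}

Besides the stable and strong unstable manifold theorems, we used the following facts about an arbitrary $C^1$ diffeomorphism.

\begin{itemize}
\item[(A1)] (See \cite[Chapters 6 and 18]{KH}.) A hyperbolic periodic orbit together with a transverse homoclinic orbit is a hyperbolic set. A compact hyperbolic set $\Lambda$ has a closed neighborhood whose maximal invariant set is hyperbolic. For each $\delta>0$, every periodic pseudo-orbit in $\Lambda$ with small enough jumps is $\delta$-shadowed by a periodic orbit. In a compact hyperbolic set, two periodic orbits that pass close enough to each other are homoclinically related. Being homoclinically related is an equivalence relation that preserves the index and the homoclinic class. Periodic points are dense in every homoclinic class.

\item[(A2)] (See \cite[Appendix B]{BDV}.) A dominated splitting is continuous, and extends to the maximal invariant set of a neighborhood. Every compact invariant set has a \emph{finest dominated splitting} $E_1\oplus\dots\oplus E_m$, with $m\geq1$: no $E_j$ has a dominated splitting, and $(E_1\oplus\dots\oplus E_j)\oplus(E_{j+1}\oplus\dots\oplus E_m)$ is dominated for each $j<m$.

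\item[(A3)] (See \cite[Theorem 5.5]{HPS}.) If $E\oplus F$ is a dominated splitting of a compact invariant set, there is a continuous family of $C^1$ embedded discs $D_x$, centered at $x$ and tangent to $E(x)$ at $x$, such that $f$ maps a neighborhood of $x$ in $D_x$, of uniform size, into $D_{f(x)}$.
\end{itemize}

The following generic properties were used only for Theorems \ref{dissip} and \ref{codim}.

\begin{itemize}
\item[(G1)] All periodic points are hyperbolic (Kupka--Smale).
\item[(G2)] Two homoclinic classes are equal or disjoint \cite{CMP,BC}.
\item[(G3)] For each ergodic measure $\mu$ there are periodic orbits that converge to its support in the Hausdorff topology, and whose invariant probabilities converge weakly to $\mu$. This is the generic form of Ma\~n\'e's ergodic closing lemma \cite{M}; see \cite[Theorem 4.2]{ABC}.
\end{itemize}

\end{document}
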